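# Annihilation of Quantum Vortices: The Location and Form of the Crossover from Fokker-Planck to Universal Decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of dissipative point vortices show a crossover, as the initial energy per vortex $E^0/N$ is raised, from Fokker-Planck evolution of dipoles to coarsening with exponent $z\approx2$. Here we locate a crossover analytically in the dilute many-vortex model. We prove that the microcanonical ensemble consists of isolated dipoles if and only if $E^0/N+\frac12\ln N\to-\infty$. Well below this threshold we obtain the decay of the vortex number in closed form, with no fitted parameter; the known Fokker-Planck exponent is its low-energy limit. Above the threshold, any fixed fraction of the vortices annihilates in a time $\ell^{2+o(1)}$, where $\ell$ is the initial spacing. The dynamical results are unconditional when $N$ grows more slowly than every power of $\ell$, and extend to much larger systems provided that annihilations occur in subsonic flow.

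## I. Introduction

A quenched two-dimensional superfluid becomes ordered by losing its vortices. If the process is self-similar, times scale as the $z$th power of lengths [1], and simulations of dissipative Bose gases usually give $z\approx2$ [2]. A different prediction applies to quenches from below the Kosterlitz-Thouless transition. There, a Fokker-Planck equation for the lengths of vortex-antivortex dipoles gives a decay exponent that depends on the initial temperature [3,4].

Tattersall, Baggaley and Billam [5] found both behaviours in one dissipative point vortex model. Their simulations, at a single vortex number and density, follow the Fokker-Planck equation for $E^0/N\lesssim-4$ once one parameter is fitted. The predicted exponent appears only for $E^0/N\lesssim-5$. At higher energies $z\approx2$, and in between $z$ passes through a maximum. They left open how this crossover depends on the density.

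The closest rigorous results concern equilibrium. In the canonical two-component Coulomb gas, charges are free at inverse temperature $\beta<2$ [6], and Boursier and Serfaty proved that they form dipoles at each fixed $\beta\geq2$ as the core size vanishes [7]. As we shall see, almost the whole energy range of the crossover is compressed into the limit $\beta\to2$, so results at fixed $\beta$ do not resolve it. Work on the dynamics includes dissipative vortex pairs on a torus [8] and a mean-field limit for charges with thermal noise [9].

In this paper we treat the interacting microcanonical ensemble and its noiseless evolution. We find the pairing threshold, the distribution of dipole lengths below it, the resulting decay law, and the annihilation timescale above it. Independence of the dipoles is derived rather than assumed.

Section II defines the two models and section III sets up the ensemble and the energy estimates. Section IV states and interprets the results, and section V concludes. The proofs are in the appendices.

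## II. Background

### A. Point Vortex Model Description

We measure lengths in healing lengths and take circulations $2\pi q_j$, with $q_j=\pm1$. A periodic square of side $L$ initially contains $N=2n$ vortices, $n$ of each sign, and $N_v(t)$ remain at time $t$. Let $G$ be the periodic solution of $\nabla^2G=2\pi(\delta-L^{-2})$ with $G(\mathbf x)=\ln|\mathbf x|+O(|\mathbf x|^2/L^2)$. Define

$$
H=-\sum_{j<k}q_jq_kG(\mathbf x_j-\mathbf x_k),\qquad \mathbf F_j=\sum_{k\ne j}q_k\nabla G(\mathbf x_j-\mathbf x_k).
$$

The equations of motion [5,10] and the resulting loss of energy are

$$
\dot{\mathbf x}_j=\omega\,\hat{\mathbf z}\times\mathbf F_j+\gamma q_j\mathbf F_j,\qquad \dot H=-\gamma\sum_j|\mathbf F_j|^2. \tag{1}
$$

Here $\gamma>0$ is fixed and $\omega=1$, or $\omega=0$ for purely dissipative motion. A vortex and an antivortex are removed when their separation reaches one. Like-signed vortices cannot collide, since $H$ would diverge.

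We use the variables

$$
\ell=L/\sqrt N,\qquad \Lambda=\ln\ell,\qquad \varepsilon=H/n,\qquad D=\Lambda-\varepsilon .
$$

The energy convention of Ref. [5] is $E^0/N=\varepsilon+\ln(2\pi\times0.705/L)$, so that

$$
D=-E^0/N-\tfrac12\ln N+1.49. \tag{2}
$$

### B. Fokker-Planck Description

The Fokker-Planck equation for the density $\Gamma$ of dipoles of length $l$ is [3,4]

$$
\partial_t\Gamma=\frac{1+2\pi K_f}{l}\,\partial_l\Gamma+\partial_l^2\Gamma , \tag{3}
$$

where $K_f$ is the dimensionless superfluid density after the quench. An initial condition $\Gamma\propto l^{-2\pi K_i}$ gives $N_v\sim t^{-2/z}$ with $z=2/(\pi K_i-1)$. For non-interacting dipoles and large $n$, Ref. [5] found $2\pi K_i=2+1/\varepsilon$, and hence

$$
z=4\varepsilon. \tag{4}
$$

The parameter $K_f$ was determined there by fitting.

## III. Methodology

### A. Thermalized Initial Conditions

The microcanonical ensemble is the uniform distribution over configurations with all separations greater than one and $\varepsilon-\sigma\le H/n\le\varepsilon$. The tolerance $\sigma>0$ is fixed but arbitrary. We consider any sequence of systems with

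$$
\Lambda\to\infty,\qquad N/\Lambda^4\to\infty,\qquad \varepsilon_0\le\varepsilon\le\sqrt N, \tag{5}
$$

where $\varepsilon_0>0$ is fixed. Constants $C$ may depend on $\gamma$, $\sigma$ and $\varepsilon_0$, but not on $N$, $L$ or $\varepsilon$.

When $D>0$, define a probability density for $u=\ln l$ by $p(u)=e^{-au}/Z$ on $[0,\Lambda]$. The real number $a$ is fixed by requiring the mean to be $\varepsilon$:

$$
\varepsilon=\frac1a-\frac{\Lambda}{e^{a\Lambda}-1}. \tag{6}
$$

The corresponding probability of a length greater than $l$ is

$$
S(l)=\frac{l^{-a}-\ell^{-a}}{1-\ell^{-a}}\quad(1\le l\le\ell), \tag{7}
$$

with $S=0$ for $l>\ell$. Expressions at $a=0$ are understood as limits.

### B. Bounding the Energy

Following Onsager [11], we spread vortex $j$ over a circle of radius $\eta_j\ll L$, and call the resulting potential $\phi_\eta$. Integration by parts gives

$$
H=\frac1{4\pi}\int|\nabla\phi_\eta|^2+\frac12\sum_j\ln\eta_j+\sum_{j<k}q_jq_km_{jk}. \tag{8}
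$$

Here $m_{jk}$ is the average of $\ln|\mathbf x-\mathbf y|$ over the two circles, minus $\ln|\mathbf x_j-\mathbf x_k|$. It is non-negative, and it vanishes if the discs are disjoint. The uniform term in $\nabla^2G$ contributes a multiple of $\sum_{j,k}q_jq_k(\eta_j^2+\eta_k^2)$, which is zero by neutrality. Equation (8) also holds for neutral systems in the plane.

Write $\phi_*$ for the choice $\eta_j=\frac12$. Only like-signed discs can then overlap, so $\frac1{4\pi}\int|\nabla\phi_*|^2\le H+N/2$ throughout a run.

### C. Energy Budget of the Dissipative Dynamics

Removing a pair at $\mathbf x_\pm$ changes $H$ by

$$
w=-G(\mathbf x_+-\mathbf x_-)+\sum_kq_k\left[G(\mathbf x_+-\mathbf x_k)-G(\mathbf x_--\mathbf x_k)\right], \tag{9}
$$

where the sum is over the other vortices. This change can be positive, so it must be included in the energy budget.

Given $B\ge\max(2,\varepsilon)$, we call a run *$B$-admissible* up to time $t$ if the running total $H(0)+\sum w$ has never exceeded $BN$. By Eqs. (1) and (8), such a run satisfies

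$$
\gamma\int_0^t\sum_j|\mathbf F_j|^2dt'+\frac1{4\pi}\int|\nabla\phi_*(t)|^2\le2BN. \tag{10}
$$

Our results depend on $B$ only through $\ln B$. There are three sufficient conditions for admissibility.

1. **No assumption.** Unlike vortices are at least one unit apart, so a vortex at distance $\rho$ from the pair contributes at most $C/(1+\rho)$ to Eq. (9). Every run is therefore admissible with $B=CN$.
2. **No initial clumps.** Suppose $N\le\ell^4$ and no disc of radius $\ell$ initially holds more than $M$ vortices. Then every run is admissible up to time $\ell^2/B$, with $B=C(\varepsilon+M)$. This is proved in Appendix B.
3. **Subsonic annihilation.** The sum in Eq. (9) is the flux of the ambient flow across the unit segment joining the pair. If this flow is subsonic on average over the removals, as it must be for the model to represent a superfluid, the run is admissible with $B=\varepsilon+C$ for any $N$.

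## IV. Results and Analysis

### A. The Pairing Threshold

A *$Q$-dipole* is a vortex-antivortex pair of length at most $\ell/Q^2$, with no other vortex within $\ell/Q$ of either member.

**Theorem 1.** *In the limit (5), the following hold with probability tending to one.*

*(a) If $D\to\infty$, all but $o(N)$ vortices belong to $Q$-dipoles with $Q=D^{1/3}$. The number of these dipoles longer than $l$ is $n[S(l)+o(1)]$, uniformly in $l$.*

*(b) If $D$ is bounded above, then for any $Q\to\infty$ only $o(N)$ vortices have a neighbour within $\ell/Q$.*

The proof is in Appendix A. By Eq. (2), a description in terms of isolated dipoles fails at

$$
E^0/N=-\tfrac12\ln N+O(1). \tag{11}
$$

In this energy convention, the threshold therefore depends on the number of vortices and not on their density.

The lengths follow the power law $\Gamma\propto l^{-2-a}$, cut off at the intervortex spacing. The cut-off produces the second term of Eq. (6), which is absent for non-interacting dipoles and is negligible only when $\varepsilon\ll\Lambda$. The inverse temperature is $\beta=2+a$. Fixed $\beta>2$ thus corresponds to bounded $\varepsilon$, and $\beta=2$ corresponds to the single energy $\varepsilon=\Lambda/2$. Theorem 1 covers the energies between and beyond these cases of Ref. [7], including those with $a<0$.

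### B. Decay Below the Threshold

At each time we allocate the vortices to dipoles, shortest first, as in Ref. [5]. Let $n(l,t)$ be the number of dipoles longer than $l$.

**Theorem 2.** *Suppose that $D\to\infty$ and $\ln B=o(D)$ in the limit (5). Outside a set of initial conditions of vanishing probability, every run that is $B$-admissible up to time $\ell^2/B$ satisfies*

$$
\frac{n(l,t)}{n}=S\big(\sqrt{l^2+4\gamma t}\big)+o(1),\qquad \frac{N_v(t)}N=S\big(\sqrt{1+4\gamma t}\big)+o(1), \tag{12}
$$

*uniformly in $l\ge1$ and $t\ge0$.*

The proof is in Appendix B. By condition 1, the admissibility hypothesis is automatic when $\ln N=o(D)$. Theorems 1(a) and 2 also hold if the ensemble is restricted to the clump-free configurations of condition 2, for any $M\to\infty$. For that ensemble Eq. (12) needs no hypothesis on the run whenever $N\le\ell^4$ and $\ln(\varepsilon+M)=o(D)$.

Equation (12) corresponds to $\Gamma\propto(l^2+4\gamma t)^{-1-a/2}$ below the cut-off, which solves

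$$
\partial_t\Gamma=\frac{2\gamma}{l}\,\partial_l\Gamma .
$$

After a change of time unit, this is Eq. (3) with $K_f=\infty$. Interactions between dipoles produce no diffusion at leading order, so there is nothing to fit.

For $1\ll4\gamma t<\ell^2$, the local exponent $-2\,d\ln t/d\ln N_v$ of the limiting curve is

$$
z_{\rm eff}(t)=\frac4a\left[1-\left(\frac{4\gamma t}{\ell^2}\right)^{a/2}\right]. \tag{13}
$$

At fixed $\varepsilon$ and $t\ll\ell^2$, this recovers Eq. (4). At $\varepsilon=\Lambda/2$ the decay is logarithmic in time, with $z_{\rm eff}=2\ln(\ell^2/4\gamma t)$. A fitted exponent should therefore rise well above two at intermediate energies, as it does in Ref. [5].

### C. Decay Above the Threshold

At higher energies there are no isolated dipoles to follow. Nor can every configuration decay, because the periodic box admits stationary arrays such as a chequerboard. The next result shows that typical runs are not trapped near such states, even without noise.

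**Theorem 3.** *Let the initial positions have any joint probability density bounded by $e^{sN}L^{-2N}$, with unlike vortices more than one unit apart. Suppose that $B\le\ell^2$ and that $\chi=1+s+\ln B$ is $o(N)$. For each $0<f<1$ there is a constant $C_f$, depending only on $f$ and $\gamma$, with the following property. Outside a set of vanishing probability as $N\to\infty$, runs that are $B$-admissible up to the time concerned satisfy*

$$
N_v\big(\ell^2e^{-C_f\chi}\big)\ge(1-f)N,\qquad N_v\big(\ell^2e^{C_f\chi}\big)\le fN. \tag{14}
$$

The proof is in Appendix C. It does not require $\ell\to\infty$. For the microcanonical ensemble, Appendix A shows that we may take

$$
s=\max(D,D')+C, \tag{15}
$$

where $D'\to\infty$ as slowly as we wish. For subsonic runs at or above the threshold, the annihilation time is therefore $\ell^2$ to within powers of $\varepsilon$. At fixed $E^0/N$ these are powers of $\ln L$. The result includes the positive, clustered energies that were not examined in Ref. [5].

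### D. The Complete Crossover

Let $\varepsilon/\Lambda\to\bar\varepsilon>0$, take $\ln B=o(\Lambda)$, and put $t=\ell^{2\nu}$ with $\nu>0$. The condition on $B$ can be met for all runs if $\ln N=o(\Lambda)$. For $\bar\varepsilon<1$, Theorem 2 gives

$$
\frac{N_v}{N}\to\frac{e^{-\kappa\nu}-e^{-\kappa}}{1-e^{-\kappa}}\quad(\nu\le1),\qquad \bar\varepsilon=\frac1\kappa-\frac1{e^\kappa-1}. \tag{16}
$$

For $\bar\varepsilon\ge1$, Theorem 3 gives $N_v/N\to1$ when $\nu<1$ and $N_v/N\to0$ when $\nu>1$. The half-life of the vortex number is thus $\ell^{\zeta+o(1)}$, where

$$
\zeta=\begin{cases}\dfrac2\kappa\ln\dfrac{2}{1+e^{-\kappa}},&\bar\varepsilon<1,\\[2mm] 2,&\bar\varepsilon\ge1.\end{cases} \tag{17}
$$

This exponent increases continuously with energy, reaches two at the threshold, and is then independent of the initial energy. It does not depend on $\gamma$.

The simulations of Ref. [5] have $N=4138$ and $\Lambda=3.46$, so only a rough comparison is justified. Their limit of Fokker-Planck validity, $E^0/N\approx-4$, corresponds to $D\approx1.3$, consistent with Eq. (11). Equation (6) lowers $a$ from $1/\varepsilon$ by about $1\%$ at $E^0/N=-5.6$ and by about $27\%$ at $-5$. This suggests why the two reported thresholds differ: a dipole description requires $D\gg1$, whereas Eq. (4) also requires $\varepsilon\ll\Lambda$.

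## V. Conclusions

We have shown that thermalized point vortices pair below $E^0/N\approx-\frac12\ln N$. Well below this energy their many-body dynamics reduces to a drift equation, whose solution replaces the Fokker-Planck power law by Eq. (12). Above it, the annihilation time scales as the square of the initial spacing.

Three limitations remain. First, the theorems describe non-vanishing fractions of the initial vortices. They establish $z=2$ as a relation between annihilation time and spacing, but do not prove the late-time law $N_v\sim1/t$. Second, for the largest systems admissibility is a hypothesis, although it can be checked in a simulation by summing Eq. (9). Third, we have not found the shape of the decay curve when $D$ is of order $\ln B$ or smaller, where only Theorem 3 applies.

## References

[1] A. J. Bray, Adv. Phys. **43**, 357 (1994).

[2] A. J. Groszek, P. Comaron, N. P. Proukakis and T. P. Billam, Phys. Rev. Research **3**, 013212 (2021).

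[3] H.-C. Chu and G. A. Williams, Phys. Rev. Lett. **86**, 2585 (2001).

[4] A. Forrester, H.-C. Chu and G. A. Williams, Phys. Rev. Lett. **110**, 165303 (2013).

[5] R. J. Tattersall, A. W. Baggaley and T. P. Billam, arXiv:2503.11286.

[6] T. Leblé, S. Serfaty and O. Zeitouni, Commun. Math. Phys. **350**, 301 (2017).

[7] J. Boursier and S. Serfaty, arXiv:2410.01025.

[8] Aswathy K. R. and R. Samanta, arXiv:2604.23857.

[9] P. van Meurs, M. A. Peletier and T. Slangen, arXiv:2410.15855.

[10] T. P. Billam, M. T. Reeves and A. S. Bradley, Phys. Rev. A **91**, 023615 (2015).

[11] L. Onsager, J. Phys. Chem. **43**, 189 (1939).

[12] J. Gunson and L. S. Panta, Commun. Math. Phys. **52**, 295 (1977).

[13] R. V. Kohn and F. Otto, Commun. Math. Phys. **229**, 375 (2002).

[14] D. Dürr and M. Pulvirenti, Commun. Math. Phys. **85**, 265 (1982).

[15] H. Aref, P. K. Newton, M. A. Stremler, T. Tokieda and D. L. Vainchtein, Adv. Appl. Mech. **39**, 1 (2003).

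## Appendix A: Proof of the Pairing Threshold

### 1. Properties of $p$

With $x=a\Lambda$, we have $\varepsilon p(0)=(1-e^{-x}-xe^{-x})/(1-e^{-x})^2$. This is at most one because $1-x\le e^{-x}$. The reflection $u\to\Lambda-u$ gives $Dp(\Lambda)\le1$. Since $p$ is monotonic and $a=p(0)-p(\Lambda)$, it follows that $p$ is bounded when $D\to\infty$, and that

$$
-\frac1D\le a\le\frac1\varepsilon,\qquad \int_{\Lambda-m}^\Lambda p\,du\le\frac mD,\qquad \int_0^\Lambda e^{u-\Lambda}p\,du\le\frac1D. \tag{A1}
$$

The third bound is the integral of the second against $e^{-m}dm$. The entropy $h(\varepsilon,\Lambda)=\ln Z+a\varepsilon$ of $p$ satisfies $\partial_\varepsilon h=a$ and $\partial_\Lambda h=p(\Lambda)$. We set $\beta=2+a$ and $P=2\pi L^2Z$.

### 2. Lower bound on the phase-space volume

Let $D\to\infty$. Fix a small $\delta<\sigma$ and a large $Q_0$. Place $n$ dipole centres $\mathbf c_i$ at least $2\ell/Q_0$ apart; the available volume is at least $L^{2n}(1-2\pi/Q_0^2)^n$. Give the dipoles independent uniform orientations and independent log-lengths $u_i$, drawn from the truncated exponential density $p'$ on $[0,\Lambda-2\ln Q_0]$ with mean $\varepsilon-\delta$.

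The interaction of dipoles $i$ and $k$ is at most $C\ell^2Q_0^{-4}|\mathbf c_i-\mathbf c_k|^{-2}$ in magnitude, and changes sign when either is reversed. These interactions are therefore uncorrelated, and their sum has mean zero and variance $O(n)$. The variance of $\sum u_i$ is at most $n\Lambda^2=o(n^2)$. With probability tending to one, both $H$ and $\sum u_i$ equal $n(\varepsilon-\delta)+o(n)$, and the configuration lies in the energy shell.

For each dipole vector, the ratio of area to probability is $2\pi e^{2u}/p'(u)$. The $n!$ ways of pairing the labels give disjoint sets. Hence the volume $\mathcal V$ of the shell obeys

$$
\mathcal V\ge n!\,(2\pi L^2)^n(1-2\pi/Q_0^2)^n\,e^{n[2(\varepsilon-\delta)+h'-o(1)]},
$$

where $h'$ is the entropy of $p'$. The derivatives of $h$ give $h'\ge h-C\delta-o(1)$. Letting $\delta\to0$ and $Q_0\to\infty$ slowly, we obtain

$$
\mathcal V\ge n!\,P^ne^{\beta n\varepsilon-o(n)}. \tag{A2}
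$$

These configurations have $O(Q_0^2)$ vortices in each disc of radius $\ell$. Equation (A2), and with it the argument below, therefore also holds for the clump-free ensemble.

### 3. Upper bound and proof of Theorem 1(a)

We use nearest-neighbour graphs [12], with a common smearing radius for each pair as in Ref. [7]. Divide the vortices into groups: *pairs* are mutual nearest neighbours at distance $l\le\ell$, and all other vortices are *singles*. The *gap* $d$ of a group is the smaller of $\ell$ and its distance to the nearest outside vortex.

Apply Eq. (8) with $\eta=d/2$, so that discs from different groups are disjoint. For a pair we have $d\ge l$, and the average of $\ln|\mathbf x-\mathbf y|$ over its two circles lies between $\ln\eta$ and $\ln(\eta+l)$. Thus $H$ is bounded below by a sum of the following terms:

- $\ln l-2/Q$ for a $Q$-dipole;
- $\ln l+2\ln(Q/2)$ for a like-signed pair with $l\le\ell/Q^2$ and $d\ge\ell/Q$;
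- $\ln l-2$ for any other pair;
- $\frac12\ln(d/2)$ for a single.

Draw an arrow to the nearest outside vortex from each single with $d<\ell$ and each pair with $d<\ell/Q$. Arrow lengths cannot increase along a chain of groups, so almost surely every cycle has length two. Each cycle contains a pair, since two singles pointing at each other would be a pair. Delete the arrow leaving one pair in each cycle, and call that pair a *root*.

The remaining graph is a forest with at least as many arrows as roots. We can therefore only increase $e^{-\beta H}$ by inserting a factor $Q$ for each arrow and $1/Q$ for each root. Integrating from the leaves inwards, and summing over the at most $N$ targets of each arrow, gives the following bounds.

| Group | Bound on its weight |
|---|---|
| $Q$-dipole | $Pe^{2\beta/Q}$ |
| Like-signed pair with $l\le\ell/Q^2$, $d\ge\ell/Q$ | $CP/Q^2$ |
| Pair with an arrow, or a root | $CP/Q$ |
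| Pair with $l>\ell/Q^2$, $d\ge\ell/Q$ | $CP(\ln Q)/D$ |
| Single with an arrow | $CQN\int_1^\ell r^{1-\beta/2}dr\le CQ\sqrt{NP/D}$ |
| Single without an arrow | $CL^2\ell^{-\beta/2}\le C\sqrt{NP/D}$ |

A pair with an arrow is confined to a fraction $C/Q^2$ of the box, which gives the third row. The last three rows use Eq. (A1) and $p(\Lambda)\le1/D$. In particular, the radial integral equals $\ell\sqrt Z\int e^{u-\Lambda}\sqrt p\,du$, which is at most $\ell\sqrt{Z/D}$ by the Cauchy-Schwarz inequality.

With $D=Q^3$ and $\theta^2=C/Q$, each pair other than a $Q$-dipole has weight at most $\theta^2P$, and each single has weight at most $\theta\sqrt{NP}$. Suppose that $2k$ vortices lie outside $Q$-dipoles. Summing over their divisions into groups gives at most

$$
\sum_j\binom{2k}{2j}(2j-1)!!\;\theta^{2k}P^kN^{k-j}\le(4\theta^2NP)^k .
$$

The $Q$-dipoles can be chosen in $\binom nk^2(n-k)!\le n!\,n^k/(k!)^2$ ways.

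Now let $g$ be any function with $|g|\le1$, and include a factor $e^{2k+\sum g(u_i)}$, where the sum is over $Q$-dipoles. Using $\sum_kx^{2k}/(k!)^2\le e^{2x}$, we find

$$
\int e^{-\beta H+2k+\sum g(u_i)}\le n!\,P^n\Big(\int e^gp\,du\Big)^ne^{Cn/\sqrt Q}.
$$

In the shell $e^{-\beta H}\ge e^{-\beta n\varepsilon}$. Dividing by Eq. (A2) therefore bounds the microcanonical average:

$$
\big\langle e^{2k+\sum g(u_i)}\big\rangle\le\Big(\int e^gp\,du\Big)^ne^{o(n)}. \tag{A3}
$$

Markov's inequality with $g=0$ gives $k=o(n)$. Next take $g$ to be a small positive or negative multiple of the indicator of $u>\ln l$. A deviation of order $n$ from $nS(l)$ is then exponentially unlikely. Applying this at finitely many quantiles of $p$, and using monotonicity, gives uniformity in $l$.

### 4. Proof of Eq. (15) and Theorem 1(b)

If $D\ge D'$, Eq. (A2) and $h\ge-C$ give $\mathcal V\ge L^{2N}e^{-(D+C)N}$, as required.

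If $D<D'$, we may assume $D'\le\Lambda/2$. Start from the random configuration of section A.2 at the lower energy $\Lambda-D'$, with $\delta$ and $Q_0$ fixed, randomly paired labels, and conditioned on the high-probability event used there. Put $m=\lceil C\sqrt{N(1+\varepsilon)}\rceil$ and $R=C\sqrt m$, and keep the dipoles out of two fixed disjoint discs of radius $3R$. The probability density is at most $e^{(D'+C)N}L^{-2N}$.

Dismantle $m$ dipoles one at a time. Place each vortex uniformly in its own unit cell within $R$ of the first centre, and each antivortex similarly near the second, with gaps of two between cells. By Eq. (5), $m\ln L=o(N)$. The density therefore grows by at most $L^{4m}=e^{o(N)}$, and each step changes $H$ by at most $C(\sqrt N+m\ln L)=o(N)$.

After $m$ steps, the empty annulus around either cluster contributes at least $m^2/C$ to the integral in Eq. (8), so $H>n\varepsilon$. The sequence must visit the shell, and at some fixed step it does so with probability at least $1/(m+1)$. This proves Eq. (15).

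Finally, let $U$ denote probability for at most $N$ independent uniform positions. If $j$ vortices have a neighbour within $\rho$, then either at least $j/2$ have such a neighbour with a smaller label, or at least $j/2$ have one with a larger label. Placing the vortices in order gives

$$
U(\text{at least }j\text{ vortices have a neighbour within }\rho)\le2^{N+1}(\pi\rho^2/\ell^2)^{j/2}. \tag{A4}
$$

Multiplying by $e^{sN}$, with $\rho=\ell/Q$ and $D'=o(\ln Q)$, proves Theorem 1(b). ∎

## Appendix B: Proof of the Decay Law for Dipoles

### 1. Proof of Theorem 2

Set $Q=D^{1/3}$, $r=\ell/5Q$, $\lambda=\ell/(Q^2\sqrt B)$ and $T=\lambda^2/\gamma$, so that $T\ll\ell^2/B$. Since $\ln(\ell/\lambda)=o(D)$, Theorem 1 and Eq. (A1) show that all but $o(N)$ vortices start in $Q$-dipoles of length at most $\lambda$. The discs of radius $2r$ about their initial centres are disjoint and initially contain no other vortices.

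Call a dipole *disturbed* if, before time $T$, one of its members leaves the concentric disc of radius $r/4$, or another vortex enters the disc of radius $r$. Either event requires a path of length at least $r/8$ inside the disc of radius $2r$.

Distance travelled is controlled by dissipation, as in Ref. [13]. By Eq. (10) and the Cauchy-Schwarz inequality, the path lengths $R_j$ obey

$$
\sum_jR_j^2\le CBNT,\qquad \sum_jR_j\le CN\sqrt{BT}. \tag{B1}
$$

Because $\sqrt{BT}\le Cr/Q$, at most $CN/Q$ dipoles are disturbed.

For an undisturbed dipole that is still present, the ambient potential

$$
\psi=\sum_kq_kG(\mathbf x-\mathbf x_k)-\ln|\mathbf x-\mathbf x_+|+\ln|\mathbf x-\mathbf x_-|
$$

is harmonic in the disc of radius $r$. Let $A(t)$ be the maximum of $|\nabla\psi|$ in the disc of radius $r/4$, and set $A=0$ after removal. The maximum principle and the mean value property bound $A^2$ by $Cr^{-2}\int|\nabla\psi|^2$, integrated over the annulus between $r/2$ and $3r/4$. On that annulus $|\nabla\psi|\le|\nabla\phi_*|+8/r$.

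The annuli are disjoint, so Eq. (10) gives $\sum A^2\le CBN/r^2$, summed over undisturbed dipoles. Defining $I=\int_0^TA\,t^{-1/2}dt$ for each of them, we obtain

$$
\sum I\le CN\sqrt{BT}/r\le CN/Q .
$$

All but $o(N)$ dipoles therefore have $I\le Q^{-1/2}$.

Consider such a dipole, with initial length $l_0$. Equation (1) gives $|d(l^2)/dt+4\gamma|\le ClA$. While the dipole is present, $l\le2l_0$ and $t\le l_0^2/\gamma\le T$, integration gives

$$
|l(t)^2-l_0^2+4\gamma t|\le Cl_0\sqrt t\,I\le Cl_0^2Q^{-1/2}.
$$

It follows that $l$ never reaches $2l_0$, and that the dipole is removed before time $l_0^2/\gamma$. Its members remain mutual nearest neighbours, so the allocation rule keeps them together.

The dipole is thus counted in $n(l,t)$ if $l_0^2(1-CQ^{-1/2})>l^2+4\gamma t$, and only if $l_0^2(1+CQ^{-1/2})>l^2+4\gamma t$. Since $p$ is bounded, Theorem 1 gives Eq. (12) for $t\le T$. At $t=T$ both sides are $o(1)$, and they remain so because $N_v$ cannot increase. ∎

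### 2. Proof of condition 2

We use induction on the removals. If the run is admissible before a removal at time $t\le\ell^2/B$, then Eqs. (10) and (B1) hold up to that moment, with $T=t$.

Let $R=\min(\ell^2,L/8)$. Write $G=\bar G+(G-\bar G)$ in Eq. (9), where $\bar G$ is $G$ averaged first over a circle of radius $\frac12$ and then over a disc of radius $R$. The field produced by $\bar G$ is a disc average of $\nabla\phi_*$, so it is at most $C\sqrt{BN}/R\le C\sqrt B$. Also $|\nabla\bar G|\le C/R$, and $G-\bar G$ is constant beyond $R+\frac12$. The removal of vortex $j$ and its partner therefore has

$$
w\le C\sqrt B+C\sum_{k:\,\rho_{jk}\le2R}\frac1{1+\rho_{jk}},
$$

where $\rho_{jk}$ is the separation at that time.

Sum this over removals. The number of terms whose initial separation is at most $2(R_j+R_k+1)$ is bounded by $CM\sum_j(1+R_j^2/\ell^2)\le CMN$. In every other term, $\rho_{jk}$ is at least half the initial separation, and these terms total at most $CM(1+R/\ell^2)$ per removal. Hence $H(0)+\sum w\le N(\varepsilon+C\sqrt B+CM)$. This is at most $BN$ when $B$ is a large enough multiple of $\varepsilon+M$. ∎

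## Appendix C: Proof of the Universal Timescale

We bound the probability density of the surviving vortices, show that slowly moving configurations occupy very little volume, and then combine these facts with Eq. (10). Volume preservation has been used before to exclude vortex collisions [14], and polynomial equations are a standard tool for vortex equilibria [15].

### 1. Phase-space density with annihilation

Give a run the weight $W(t)=\prod_e(1+t_e/\ell^2)^{-2}$, where $t_e\le t$ are its removal times. Give it weight zero once it ceases to be admissible. Fix the ordered list of the first $k$ pairs removed, and let $\varrho_k(t)$ be the essential supremum of the weighted probability density of the survivors.

The phase-space divergence of Eq. (1) is $2\pi\gamma N_v/L^2\ge0$, so the density cannot increase along trajectories. It increases only through the flux across the surface $|\mathbf x_+-\mathbf x_-|=1$ for the $k$th pair. The inward speed on this surface is at most $C(1+|\nabla\phi(\mathbf x_+)|+|\nabla\phi(\mathbf x_-)|)$, where $\phi$ is the potential of the survivors.

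By Eq. (10) and $B\le\ell^2$, we have $\int|\nabla\phi|\le CL\sqrt{BN}+CN\le CL^2$. Integrating over the position and orientation of the pair gives

$$
\varrho_k(t)\le CL^2\int_0^t\frac{\varrho_{k-1}(t')\,dt'}{(1+t'/\ell^2)^2},\qquad \varrho_0\le e^{sN}L^{-2N}.
$$

We iterate this inequality and sum over the at most $n^{2k}$ lists. For any set $\mathcal A$ of survivor configurations,

$$
\big\langle W(t);\ k\text{ removals, survivors in }\mathcal A\big\rangle\le e^{sN}\frac{[Cn\min(1,t/\ell^2)]^k}{k!}\,U(\mathcal A). \tag{C1}
$$

For $t\le\ell^2$, an admissible run has $W\ge4^{-k}$. The probability of an admissible run with $k\ge fn$ is then at most $e^{sN}\sum_{k\ge fn}(Ct/f\ell^2)^k$. This proves the first inequality in Eq. (14).

### 2. Slow configurations are rare

**Lemma.** *Consider a neutral system of between $fN$ and $N$ independent uniform vortices. If $\delta<1$ and $\ln(1/\delta)=o(N)$, then for large $N$*

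$$
U\Big(\sum_j|\mathbf F_j|^2\le\delta^2N/\ell^2\Big)\le e^{C_fN}\delta^{fN/1500}. \tag{C2}
$$

*Proof.* Rescale so that $\ell=1$ and $L^2=N$, and use complex coordinates. We first find many vortices whose fields respond strongly to the positions of certain others.

Divide the box into 100 equal squares. One contains at least $fN/200$ positive vortices. By Eq. (A4), at least $fN/400$ of them have no neighbour within $\sqrt\delta$, except with probability $2^{N+1}(\pi\delta)^{fN/800}$. Take $3k$ of these, with $k=\lfloor fN/1200\rfloor$, and group them into consecutive triples along a Hilbert curve. That curve is Hölder continuous with exponent $\frac12$, so the diameters $d_i$ of the triples satisfy $\sum d_i^2\le CN$. Hence $\prod d_i\le C_f^k$.

In each triple choose one point $b_i$ at random, and call the other $2k$ points $y_j$. Form the $2k\times2k$ matrix $\mathsf M$ with rows $j$ and columns $(y_j-b_i)^{-1}$ and $(y_j-b_i)^{-2}$. The confluent form of Cauchy's determinant is

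$$
|\det\mathsf M|=\frac{\prod_{j<j'}|y_j-y_{j'}|\,\prod_{i<i'}|b_i-b_{i'}|^4}{\prod_{i,j}|y_j-b_i|^2}.
$$

Its logarithm is a sum over pairs of points of $cc'\ln(\text{distance})$, with $c=1$ at each $y_j$ and $c=-2$ at each $b_i$. Under our random choice, $cc'$ has mean zero between different triples and mean $-1$ within a triple. The mean of $\ln|\det\mathsf M|$ is therefore at least $-3\sum\ln d_i$, and some choice has $|\det\mathsf M|\ge C_f^{-k}$.

Expand this determinant along its $k$ simple-pole columns, giving at most $4^k$ terms. Each simple-pole minor is a Cauchy determinant. Its modulus is $e^{-H}$ for a neutral planar system of $2k$ unit charges, so it is at most $(2/\sqrt\delta)^k$ by Eq. (8) with $\eta=\sqrt\delta/2$. Consequently, for some $k$ of the points $y_j$,

$$
\big|\det(y_j-b_i)^{-2}\big|\ge(\sqrt\delta/C_f)^k. \tag{C3}
$$

Now fix the square and the labels of these two sets of $k$ points, for which there are at most $100\times4^N$ choices. Fix all positions except the $b_i$. The complex conjugate of the field at $y_j$ is the sum of a term independent of the $b_i$, the term

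$$
\Phi_j(b)=\sum_i\frac1{y_j-b_i},
$$

and the $b$-dependent contribution of the periodic images. This last contribution is a holomorphic function of $y_j$ within $L/2$ of the centre of the square, and is bounded there by $C\sqrt N$. Keeping and rounding $O(\ln(N/\delta))$ Taylor coefficients approximates it on the square, to accuracy $\delta$, by one of $e^{C\ln^2(N/\delta)}$ fixed functions. Fix this function too.

The event in Eq. (C2) now confines $\Phi$ to a ball of radius $C\delta\sqrt N$ in $\mathbb C^k$, whose volume is $(C\delta^2N)^k/k!$. By Eq. (C3), the real Jacobian of $\Phi$ is at least $(\delta/C_f)^k$.

It remains to count preimages. With $\Pi(y)=\prod_i(y-b_i)$, prescribing $\Phi$ means that $\Pi'(y_j)=\Phi_j\Pi(y_j)$ for each $j$. These equations are affine in the coefficients of $\Pi$. A solution with non-zero Jacobian is isolated, so it is the only solution, and there are at most $k!$ labelled preimages.

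Changing variables and dividing by $L^{2k}=N^k$ bounds the probability by $(C_f\delta)^k$. Summing over the choices made above gives Eq. (C2). ∎

### 3. Completion of the proof

Let $c=f/6000$ and $\theta=c/6$. Take $\mu\ge\mu_0$ with $\mu=o(N)$, where $\mu_0$ is a sufficiently large $f$-dependent multiple of $\chi$. Consider runs with three properties:

1. they are admissible up to time $2\ell^2e^\mu$;
2. they have $N_v>fN$ until that time;
3. they have at most $\theta N$ removals in the window $e^{\theta\mu}\le t/\ell^2\le2e^\mu$.

Property 3 gives $W\ge e^{-3\theta\mu N-5N}$ up to the end of the window. By Eq. (10), for at least half of the interval $e^\mu\le t/\ell^2\le2e^\mu$,

$$
\sum_j|\mathbf F_j|^2\le\frac{4Be^{-\mu}}{\gamma}\frac N{\ell^2}\le e^{-\mu/2}\frac N{\ell^2}.
$$

Average Eq. (C1) over this interval, sum over $k$, and use Eq. (C2) with $\delta=e^{-\mu/4}$. The probability of these runs is at most

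$$
2\exp\big[N(s+C_f+3\theta\mu-c\mu)\big]\le e^{-N}.
$$

Apply this with $\mu_i=\mu_0(2/\theta)^i$ for $i=1,\dots,J$, where $J=\lceil1/\theta\rceil$. The corresponding windows are disjoint. Except with probability $Je^{-N}$, an admissible run that still has $N_v>fN$ at time $2\ell^2e^{\mu_J}$ must have more than $\theta N$ removals in every window. That would require more than $N$ removals, which is impossible. Since $\mu_J$ is an $f$-dependent multiple of $\chi$, the second inequality in Eq. (14) follows. ∎
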